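\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}
\title{\Large \bf Inclusive lepton flavor violation in $\tau$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the total rate of the Higgs-mediated decays
$\tau\to\ell+{\rm hadrons}$ from QCD, separately for scalar and
pseudoscalar final states, without any model of the scalar mesons.
For the Higgs coupling to the strange quark we find, at
$O(\alpha_s^4)$ and in the decoupling limit,
$\Gamma(\tau\to\ell+{\rm hadrons})=(10.0\pm1.5)\,\Gamma(\tau\to\ell\mu^+\mu^-)$.
For $\ell=e$, other Higgs masses and mixings move the coefficient by at
most one unit. Quark-hadron duality enters through a single positive
integral, and without it the coefficient is still below 22.
In the same limit the scalar modes add up to $1.8\pm0.3$ times
$\tau\to\ell\eta$, whereas $\tau\to\ell K^+K^-$ alone stays below
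$\tau\to\ell\eta$. We also derive positivity bounds on the effect of the
$b$-quark loop. With assumed ranges for two gluonic moments, they place
the coefficient between 11 and 18. The Belle II limit on
$\tau\to\mu\eta$ then restricts the sum of all Higgs-mediated
semileptonic modes to $BR(\tau\to\mu+{\rm hadrons})\lesssim2\times10^{-7}$.
\end{abstract}
\maketitle

Neutrino oscillations show that lepton flavors are not conserved.
Neutrino masses alone, however, lead to unobservably small lepton flavor
violation (LFV) among charged leptons, so a signal would require further
physics beyond the standard model~\cite{review}. In the supersymmetric
seesaw model, renormalization transfers the neutrino mixing to the
sleptons~\cite{BM}. At large $\tan\beta$ the slepton loops generate
flavor changing Higgs couplings, which induce
$\tau\to3\mu$~\cite{BK} and $\tau\to\mu\eta$~\cite{Sher,BR}. The present
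limits on these branching ratios (BRs) are
$1.9\times10^{-8}$~\cite{3mu} and $4.7\times10^{-8}$~\cite{BelleII},
respectively.

Chen and Geng~\cite{CG} pointed out that scalar Higgs exchange leads to
$\tau\to\ell f_0(980)$ and $\tau\to\ell K^+K^-$ ($\ell=e,\mu$), with
rates that could exceed that of $\tau\to\ell\eta$. They also related
$\tau\to\ell\mu^+\mu^-$ to the $\eta$ and $f_0(980)$ modes. Their
relation depends on the decay constant and on the assumed quark content
of $f_0(980)$. The scalar modes were later studied in resonance chiral
theory~\cite{AHP,HPR,HMP}. The best available treatment is the dispersive
one for $\tau\to\ell\pi\pi$ by Daub {\it et al.}~\cite{Daub} and by
Celis, Cirigliano and Passemar~\cite{CCP}, who also included the gluon
operator. It keeps the $\pi\pi$ and $K\bar K$ channels in the unitarity
condition and is regarded as reliable up to hadronic masses of
$1.1$~GeV~\cite{Daub} or $1.4$~GeV~\cite{CCP}. Such exclusive
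calculations bound the total semileptonic rate only from below. To our
knowledge, the total rate has been neither calculated nor bounded from
above.

In this paper we sum over all hadronic states. This gives a relation
between the semileptonic and leptonic rates in which no meson mass,
decay constant, mixing angle or form factor appears. The tools come from
QCD sum rules~\cite{SVZ} and from the inclusive theory of ordinary
$\tau$ decays~\cite{BNP}. Spin-zero sum rules with similar weights have
been used for quark masses~\cite{MK,CK}, and spectral positivity has been
used to bound quark masses~\cite{LRT} and lepton magnetic
moments~\cite{Li}. We first treat the Higgs coupling to $s\bar s$, which
is the setting of Ref.~\cite{CG}, and then add the $b$-quark loop.

At the $\tau$ scale, neutral Higgs exchange at large $\tan\beta$ is
described by
\begin{eqnarray}
{\cal L}_{\rm eff}&=&\sum_{\chi=L,R}\bar\ell\,\tau_\chi
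\left[g^S_\chi\left(O^S+m_\mu\bar\mu\mu\right)
+g^P_\chi\left(O^P+m_\mu\bar\mu i\gamma_5\mu\right)\right]+h.c.\,,
\nonumber\\
O^S&=&m_s\bar ss+\kappa\,m_b\bar bb\,,\qquad
O^P=m_s\bar si\gamma_5s+\kappa\,m_b\bar bi\gamma_5b\,.
\label{eq:L}
\end{eqnarray}
The four complex couplings $g^{S,P}_\chi$ are arbitrary, and we write
$G_{S,P}=\sum_\chi|g^{S,P}_\chi|^2$. The real parameter $\kappa$ equals 1
for couplings proportional to the fermion masses, while Ref.~\cite{CG}
corresponds to $\kappa=0$. In the notation of that paper,
\begin{eqnarray*}
\sqrt{G_S}&=&\frac{\sqrt2G_Fm_\tau|C_{\tau\ell}|}{\cos^3\beta}
\left|\frac{\cos(\alpha-\beta)\sin\alpha}{m_h^2}
-\frac{\sin(\alpha-\beta)\cos\alpha}{m_H^2}\right|\,,\\
\sqrt{G_P}&=&\frac{\sqrt2G_Fm_\tau|C_{\tau\ell}|}{\cos^3\beta}\,
\frac{\sin\beta}{m_A^2}\,,
\end{eqnarray*}
so that $G_S=G_P$ in the decoupling limit. We neglect $m_{u,d}$, and we
neglect the final lepton masses in the kinematics. All rates below refer
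to the Higgs-exchange contribution. If threshold corrections multiply the
muon coupling in Eq.~(\ref{eq:L}) by a real factor $\xi$, the leptonic
rates are multiplied by $\xi^2$.

For a spin-zero operator $O$, define the spectral function and its moment
by
\begin{eqnarray}
\rho(q^2)=(2\pi)^3\sum_X\delta^4(q-p_X)\,|\langle X|O|0\rangle|^2\geq0\,,
\qquad
W=\int_0^{m_\tau^2}ds\,(1-x)^2\rho(s)\,,
\label{eq:W}
\end{eqnarray}
where $x=s/m_\tau^2$. For either chirality, the squared lepton current
averaged over the $\tau$ spin is $(m_\tau^2-s)/2$. The two-body phase
space and flux give a factor $(1-x)/(16\pi m_\tau)$. The two chiralities
do not interfere for $m_\ell=0$, and the mixed spectral function of $O^S$
and $O^P$ vanishes by parity. Hence
\begin{eqnarray}
\Gamma(\tau\to\ell+{\rm hadrons})=\Gamma_S+\Gamma_P\,,\qquad
\Gamma_{S,P}=\frac{m_\tau}{32\pi}\,G_{S,P}\,W_{S,P}\,.
\label{eq:master}
\end{eqnarray}
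An exclusive rate is obtained by keeping one channel in
Eq.~(\ref{eq:W}). For example,
$W_\eta=(1-m_\eta^2/m_\tau^2)^2|\langle0|O^P|\eta\rangle|^2$.

Both muon densities in Eq.~(\ref{eq:L}) have $\rho=m_\mu^2s/8\pi^2$, and
therefore
\begin{eqnarray}
\Gamma(\tau\to\ell\mu^+\mu^-)=c_\ell\,\frac{m_\tau}{32\pi}\,(G_S+G_P)\,W_\mu\,,
\qquad W_\mu=\frac{m_\mu^2m_\tau^4}{96\pi^2}\,,
\label{eq:mumu}
\end{eqnarray}
with $c_e=1$. For $\ell=\mu$, the terms in which the two $\mu^-$ have
opposite helicities contribute as they do for $\ell=e$. When the
helicities are equal, a Fierz identity combines the direct and exchange
amplitudes into a single amplitude of the same form, and the symmetry
factor halves the rate. Thus $1/2\leq c_\mu\leq1$. In the decoupling
limit $H^0$ and $A^0$ form one complex field, whose exchange produces only
opposite helicities, so $c_\mu=1$. This agrees with Ref.~\cite{BR} and
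replaces the value $3/2$ used in Ref.~\cite{CG}. From
Eqs.~(\ref{eq:master}) and (\ref{eq:mumu}),
\begin{eqnarray}
R\equiv c_\ell\,\frac{\Gamma(\tau\to\ell+{\rm hadrons})}{\Gamma(\tau\to\ell\mu^+\mu^-)}
=\frac{W_P+W_S}{2W_\mu}+{\cal A}\,\frac{W_P-W_S}{2W_\mu}\,,\qquad
{\cal A}=\frac{G_P-G_S}{G_P+G_S}\,.
\label{eq:R}
\end{eqnarray}
The couplings $g^{S,P}_\chi$ enter only through ${\cal A}\in[-1,1]$.

We now calculate $W_{S,P}$ for $\kappa=0$. The direct perturbative
expansion of $W$ converges slowly, so we use the identity
\begin{eqnarray}
W=E-U\,,\qquad E=\int_0^\infty ds\,e^{-2x}\rho(s)\,,\qquad
U=\int_0^\infty ds\,u(x)\rho(s)\,,
\label{eq:split}
\end{eqnarray}
with $u(x)=e^{-2x}-(1-x)^2\theta(1-x)$. The moment $E$ is the Borel
transform, at $M^2=m_\tau^2/2$, of the Euclidean correlator $\Pi(Q^2)$
whose spectral function is $\rho$. It is given by the operator product
expansion (OPE)~\cite{SVZ} with no assumption about the hadronic
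spectrum. Since $0\leq1-x\leq e^{-x}$ for $0\leq x\leq1$, we have
$u\geq0$, and consequently
\begin{eqnarray}
W_{S,P}\leq E_{S,P}\,.
\label{eq:ceiling}
\end{eqnarray}
Quark-hadron duality is needed only for $U$. The weight $u$ has a
continuous derivative and behaves as $x^2$ at small $x$. It therefore
suppresses the light resonances, and $U$ is a broad average of $\rho$
over masses of about 1 to 3~GeV. We write $U=(1+\epsilon)U^{\rm OPE}$, so
that the duality assumption is $\epsilon=0$.

For massless propagators, the perturbative spectral functions of
$m_s\bar ss$ and $m_s\bar si\gamma_5s$ are equal. Diagrams with the two
operators on different quark loops vanish, because each such loop contains
an odd number of matrices $\gamma_\mu$. The five-loop result of
Ref.~\cite{BCK} therefore applies. With three flavors and
$a=\alpha_s/\pi$, it reads
\begin{eqnarray}
\rho^{\rm pert}(s)&=&\frac{3s}{8\pi^2}\,m_s^2(\sqrt s)\,r\big(a(\sqrt s)\big)\,,
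\nonumber\\
r(a)&=&1+5.667a+31.86a^2+89.16a^3-536.8a^4\,.
\end{eqnarray}
The running is given by $da/d\ln\mu^2=-\hat\beta$ and
$d\ln m_s/d\ln\mu^2=-\hat\gamma$, where
$\hat\beta=2.25a^2+4a^3+10.06a^4+47.23a^5$ and
$\hat\gamma=a+3.792a^2+12.42a^3+44.26a^4$~\cite{RG}. A Taylor expansion
about a fixed scale $\mu$ gives
\begin{eqnarray}
\rho^{\rm pert}(s)=\frac{3s}{8\pi^2}\,m_s^2(\mu)
\sum_{k\geq0}\frac{1}{k!}\left(\ln\frac{\mu^2}{s}\right)^kD^kr\,,\qquad
D=2\hat\gamma+\hat\beta\,\frac{\partial}{\partial a}\,,
\label{eq:taylor}
\end{eqnarray}
where, through $O(a^4)$,
\begin{eqnarray*}
Dr&=&2a+31.67a^2+297.6a^3+1563a^4\,,\qquad
D^2r=8.5a^2+229.0a^3+3167a^4\,,\\
D^3r&=&55.25a^3+2136a^4\,,\qquad D^4r=483.4a^4\,.
\end{eqnarray*}
We evaluate $E$ at $\mu=M$ and $U$ at $\mu=m_\tau$, since $U$ samples
higher masses. After the integration over $s$, the term $D^kr$ is
multiplied by the coefficient of $t^k$ in
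\begin{eqnarray*}
\int_0^\infty dy\,y^{1-t}e^{-y}&=&\Gamma(2-t)\\
&=&1-0.4228t+0.4118t^2-0.0816t^3+0.0742t^4+\cdots\,,\\
12\int_0^\infty dx\,x^{1-t}u(x)&=&3\cdot2^t\,\Gamma(2-t)-\frac{24}{(2-t)(3-t)(4-t)}\\
&=&2-0.2722t+0.2785t^2-0.0271t^3+0.0204t^4+\cdots\,,
\end{eqnarray*}
for $E$ and $U$, respectively. With
$W_0=m_s^2(m_\tau)m_\tau^4/32\pi^2$, $a_M=a(M)$ and $a_\tau=a(m_\tau)$,
we obtain
\begin{eqnarray}
E^{\rm pert}&=&3W_0\,\frac{m_s^2(M)}{m_s^2(m_\tau)}
\left(1+4.821a_M+21.98a_M^2+53.1a_M^3-32a_M^4\right)\,,\nonumber\\
U^{\rm pert}&=&W_0\left(2+10.79a_\tau+57.5a_\tau^2+160a_\tau^3-665a_\tau^4\right)\,.
\label{eq:EU}
\end{eqnarray}
The first line is the Borel series familiar from determinations of
$m_s$~\cite{CK}.

The two parities differ through power corrections. We take these from
Eqs.~(2.13), (2.18), (2.19) and (2.23) of Ref.~\cite{JM}, with both quark
masses equal to $m_s$. Omitting constants and the tiny terms of relative
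order $m_s^4/Q^4$, they are
\begin{eqnarray}
\frac{\Pi^{\rm pow}_{S,P}}{m_s^2}&=&\frac{3m_s^2}{4\pi^2}
\left\{2\left[\left(1+\tfrac{16}{3}a\right)L-2aL^2\right]
\pm\left[\left(1+\tfrac{28}{3}a\right)L-2aL^2\right]\right\}
+\frac{\langle aG^2\rangle}{8Q^2}\nonumber\\
&&+\frac{m_s\langle\bar ss\rangle}{Q^2}
\left\{1+\left(\tfrac{11}{3}-2L\right)a
\pm2\left[1+\left(\tfrac{14}{3}-2L\right)a\right]\right\}
+\frac{C_\pm}{Q^4}\,,
\label{eq:OPE}\\
C_\pm&=&\pm m_0^2\,m_s\langle\bar ss\rangle
-\tfrac{16}{27}\pi^2a\,(2\pm9)\langle\bar ss\rangle^2\,.\nonumber
\end{eqnarray}
Here $L=\ln(Q^2/\mu^2)$, the upper sign refers to the scalar channel,
$m_0^2=\langle g_s\bar s\sigma Gs\rangle/\langle\bar ss\rangle$, and the
four-quark condensates are factorized. The disconnected contributions to
these coefficients start at $O(a^2)$. The leading direct-instanton term,
which is important for other spin-zero currents, is absent here because
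the 't~Hooft vertex~\cite{tHooft} contains only one $s\bar s$ pair.

In the spectral function, $L$ becomes $-1$ and $L^2$ becomes
$2\ln(\mu^2/s)$. For $\mu=m_\tau$, the function $e^{tL}/Q^2$ contributes
\[
\frac{\sin\pi t}{\pi}\left(\frac1t-\frac{2}{1+t}+\frac{1}{2+t}\right)
\]
to $W$. It follows that $1/Q^2$, $L/Q^2$ and $1/Q^4$ contribute $1$,
$-3/2$ and $2/m_\tau^2$, respectively. Since the mean value of $\ln(1/x)$
with the weight $(1-x)^2$ is $11/6$, we find
\begin{eqnarray}
\frac{W^{\rm pow}_{S,P}}{m_s^2}&=&-\frac{m_s^2m_\tau^2}{4\pi^2}
\left[2\left(1+\tfrac{38}{3}a_\tau\right)\pm\left(1+\tfrac{50}{3}a_\tau\right)\right]
+\frac{\langle aG^2\rangle}{8}\nonumber\\
&&+m_s\langle\bar ss\rangle
\left[1+\tfrac{20}{3}a_\tau\pm2\left(1+\tfrac{23}{3}a_\tau\right)\right]
+\frac{2C_\pm}{m_\tau^2}\,.
\label{eq:pow}
\end{eqnarray}

Next we include the $b$ quark. At leading order in $\alpha_s(m_b)$,
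integrating it out gives~\cite{SVZH,BR}
\begin{eqnarray}
O^S=O^S_1+\tfrac23\kappa\,O^S_2\,,\qquad O^P=O^P_1+\kappa\,O^P_2\,.
\end{eqnarray}
Here $O^{S,P}_1$ are the strange-quark operators,
$O^S_2=-(\hat\beta/18a)G^2\simeq-(a/8)G^2$ and $O^P_2=(a/8)G\tilde G$, all
at $\mu=m_\tau$. The sign of $\tilde G$ is fixed by
\begin{eqnarray}
\partial^\mu(\bar q\gamma_\mu\gamma_5q)=2m_q\bar qi\gamma_5q-2O^P_2\,.
\label{eq:ward}
\end{eqnarray}
Applied to pairs of these operators, Eq.~(\ref{eq:W}) defines two real,
positive semidefinite $2\times2$ matrices $S_{ij}$ and $P_{ij}$.

The gluonic entries of $S$ and $P$ cannot be taken separately from the
OPE, because instantons contribute strongly to them. The leading
instanton terms, however, have opposite signs in the two
channels~\cite{SS,Forkel}. An instanton has a self-dual field and a
chiral zero mode, so it is a source for only one of the two combinations
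$O^S_i\pm iO^P_i$. The matrix $T=(S+P)/2$ comes from the correlator of
$O^S_i+iO^P_i$ with $O^S_j-iO^P_j$ and is therefore free of these terms.
We express the rates through $T$ and the $\eta,\eta'$ poles by writing
\begin{eqnarray}
P=p+N\,,\qquad
p_{ij}=\sum_{X=\eta,\eta'}\left(1-\frac{m_X^2}{m_\tau^2}\right)^2h_i^Xh_j^X\,,
\qquad B\equiv2T-p=S+N\,,
\label{eq:B}
\end{eqnarray}
where $h_i^X=\langle0|O^P_i|X\rangle$. The matrix $N$ contains all other
pseudoscalar states and is positive semidefinite. Applying
Eq.~(\ref{eq:ward}) to $q=u,d,s$ with $m_{u,d}=0$ gives
\begin{eqnarray}
h_1^X=-\frac{\sqrt3}{2}\,F^8_X\,m_X^2\,,\qquad
h_2^X=-\frac{F^8_X+\sqrt2F^0_X}{2\sqrt3}\,m_X^2\,,
\label{eq:h}
\end{eqnarray}
with the octet and singlet decay constants normalized as in
Ref.~\cite{RQCD}.

Eliminating $S=2T-p-N$, we obtain the identity
\begin{eqnarray}
W_S+W_P=2T_{11}+\tfrac83\kappa T_{12}+\tfrac89\kappa^2T_{22}
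+\tfrac23\kappa\,p_{12}+\tfrac59\kappa^2p_{22}+\Delta\,,
\label{eq:total}
\end{eqnarray}
where $\Delta=\frac23\kappa N_{12}+\frac59\kappa^2N_{22}$. Positivity
implies $N_{12}^2\leq N_{11}N_{22}$ and $0\leq N_{22}\leq B_{22}$.
Minimizing and maximizing over $N_{22}$, we get
\begin{eqnarray}
-\tfrac15N_{11}\leq\Delta\leq
\tfrac23|\kappa|\sqrt{N_{11}B_{22}}+\tfrac59\kappa^2B_{22}\,.
\label{eq:Delta}
\end{eqnarray}
Note that $N_{11}=P_{11}-p_{11}$ is fixed by the calculation for
$\kappa=0$.

The scalar rate can also be bounded by itself. Let $k=2\kappa/3\geq0$ and
introduce the vectors $v=(1,k)$, $e=(1,0)$ and $n=(-B_{12}/B_{11},1)$.
Then $W_S=v^TSv$, $e^TBn=0$ and $n^TBn\leq B_{22}$. The number
$z=e^TSn=-e^TNn$ satisfies the two Schwarz inequalities
$z^2\leq S_{11}\,n^TSn$ and $z^2\leq N_{11}\,n^TNn$. Adding $N_{11}$ times
the first to $S_{11}$ times the second gives
$z^2\leq S_{11}N_{11}B_{22}/B_{11}$. We also have
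$v=(1+kB_{12}/B_{11})\,e+kn$ and $W_S\geq(e^TSv)^2/S_{11}$. Together with
$v^TSv\leq v^TBv$, these imply
\begin{eqnarray}
\left(1+k\frac{B_{12}}{B_{11}}\right)\sqrt{S_{11}}
-k\sqrt{\frac{N_{11}B_{22}}{B_{11}}}
\leq\sqrt{W_S}\leq\sqrt{B_{11}+2kB_{12}+k^2B_{22}}\,.
\label{eq:scalar}
\end{eqnarray}

For the numerical evaluation we take $a_\tau=0.100\pm0.003$ and
$m_s(m_\tau)=97\pm1$~MeV, corresponding to $\alpha_s(M_Z)\simeq0.118$ and
$m_s(2~{\rm GeV})\simeq93.5$~MeV~\cite{PDG}. The running then gives
$a_M=0.125$ and $m_s^2(M)/m_s^2(m_\tau)=1.289$. From now on all moments
are quoted in units of $10^{-3}$~GeV$^6$, in which $W_0=0.297$ and
$W_\mu=0.1175$. Equation~(\ref{eq:EU}) becomes
\begin{eqnarray}
E^{\rm pert}/W_0&=&3.867\,(1+0.603+0.343+0.104-0.008)=7.90\,,\nonumber\\
U^{\rm pert}/W_0&=&2+1.079+0.575+0.160-0.067=3.75\,.
\end{eqnarray}
The terms decrease much faster than in the direct expansion at
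$\mu=m_\tau$, which is $W^{\rm pert}/W_0=1+0.78+0.73+0.62+0.49=3.62$. The
direct expansion at $\mu=M$ gives 4.40. We assign a truncation error of
$\pm0.5$ on the basis of this spread, although the last terms above are
far smaller. The error from $a_\tau$ is $\pm0.3$. Thus
$W^{\rm pert}=4.15\,W_0=1.23\pm0.17$.

For the condensates we use the conventional values
$m_s\langle\bar ss\rangle=-2.1\times10^{-3}$~GeV$^4$,
$\langle aG^2\rangle=0.012$~GeV$^4$ and $m_0^2=0.8$~GeV$^2$.
Equation~(\ref{eq:pow}) then gives $W^{\rm pow}_{S,P}=-0.054\mp0.113$, and
we assign a 50\% error to each of the two terms. For $\kappa=0$ and
$\epsilon=0$ the results are
\begin{eqnarray}
W_S=S_{11}=1.07\pm0.18\,,\qquad W_P=P_{11}=1.29\pm0.18\,,\qquad
T_{11}=1.18\pm0.17\,.
\label{eq:WSP}
\end{eqnarray}
Equation~(\ref{eq:R}) now yields our main relation,
\begin{eqnarray}
R=10.0+1.0\,{\cal A}\pm1.5\,.
\label{eq:main}
\end{eqnarray}
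The quoted error does not include duality violation, which would shift $R$
by about $-9\epsilon$. For a statement independent of $\epsilon$ we use
Eq.~(\ref{eq:ceiling}). The Borel transform of Eq.~(\ref{eq:OPE}) adds
$-0.10\mp0.16$ to $E^{\rm pert}=2.35$. Hence $E_S=2.09$ and $E_P=2.41$,
each with an error of about 0.15. Allowing for this error, we have for any
${\cal A}$
\begin{eqnarray}
R\leq E_P/W_\mu<22\,.
\label{eq:Rmax}
\end{eqnarray}

We can compare Eq.~(\ref{eq:WSP}) with exclusive results that were not
used in deriving it. The lattice values $F^8=115.0(2.8)$~MeV,
$\theta_8=-25.8(2.3)^\circ$, $F^0=100.1(3.0)$~MeV and
$\theta_0=-8.1(1.8)^\circ$~\cite{RQCD} correspond to
$(F^8_X,F^0_X)=(103.5,\,14.1)$~MeV for $\eta$ and $(-50.1,\,99.1)$~MeV for
$\eta'$. From Eq.~(\ref{eq:h}), $h^\eta=(-0.0269,-0.0107)$~GeV$^3$ and
$h^{\eta'}=(0.0398,-0.0239)$~GeV$^3$, so that
\begin{eqnarray}
p_{11}=1.39\pm0.14\,,\qquad p_{12}=-0.24\,,\qquad p_{22}=0.38\,.
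\label{eq:p}
\end{eqnarray}
The $\eta$ alone gives $W_\eta=0.59\pm0.04$ for $\kappa=0$ and
$W_\eta=1.16$ for $\kappa=1$. A second lattice calculation~\cite{ETMC}
finds $(h_1^\eta,h_1^{\eta'})=\frac12f_s(2m_K^2-m_\pi^2)(-\sin\phi,\cos\phi)$
with $f_s=170.7(3.3)$~MeV and $\phi=39.3(2.0)^\circ$, which leads to
$p_{11}=1.02\pm0.05$. The two values of $p_{11}$ differ, but both satisfy
$p_{11}\leq P_{11}$ within errors. Both also nearly saturate $P_{11}$, as
expected from the small phase space of the heavier states.

In the scalar channel, Ref.~\cite{Daub} integrates its Eq.~(3.4) for
$\pi^+\pi^-$ masses below 1.1~GeV. The coefficient of the squared
strange-quark coupling, given in its Eq.~(4.2), is
$I=(3.2\mbox{--}4.7)\times10^{-3}$~GeV$^5$ with $m_s=94$~MeV. Comparing
that integrand with Eq.~(\ref{eq:W}) and adding $\pi^0\pi^0$, we get
\[
W_{\pi\pi}\simeq0.86\,\frac{12\pi m_s^2}{m_\tau}\,I=0.5\mbox{--}0.8\,,
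\]
where the factor 0.86 removes the muon mass from their kernel at the
$f_0(980)$ peak. The dispersive $\pi\pi$ rate thus accounts for about 50
to 70\% of our $W_S$. These comparisons support the duality assumption,
although they do not prove it.

We can now order the modes proposed in Ref.~\cite{CG}. For $\kappa=0$ and
in the decoupling limit,
\begin{eqnarray}
\Gamma_S:\Gamma(\tau\to\ell\mu^+\mu^-):\Gamma(\tau\to\ell\eta)
=(1.8\pm0.3):0.40:1\,.
\label{eq:ratio}
\end{eqnarray}
The scalar modes together therefore exceed $\tau\to\ell\eta$, whatever the
quark content of $f_0(980)$. Since $\bar ss$ is an isoscalar, $K^+K^-$
carries half of the $K\bar K$ rate in the isospin limit. With the lower
value of $W_{\pi\pi}$, this gives
\begin{eqnarray}
\frac{\Gamma(\tau\to\ell K^+K^-)}{\Gamma(\tau\to\ell\eta)}
\leq\frac{W_S-W_{\pi\pi}}{2W_\eta}\leq0.5\pm0.2\,.
\label{eq:KK}
\end{eqnarray}
The $K^+K^-$ mode can thus exceed the $\eta$ mode only if the scalar
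exchange is enhanced over the pseudoscalar one. Similarly, all channels
other than $\eta$, $\eta'$ and $\pi\pi$ below 1.1~GeV add up to at most
$0.84\pm0.35$, about one third of the total $2T_{11}=2.36$.

For $\kappa=1$ we also need $T_{12}$ and $T_{22}$, which are less well
known. We integrate the scalar spectral functions of Ref.~\cite{DSW},
given there by $\Delta_{12}$ and $\Delta_{11}$ with $n_l=3$, with the
weight in Eq.~(\ref{eq:W}). The results are
\begin{eqnarray}
S_{12}^{\rm pert}&=&\tfrac{59}{24}\,a_\tau^2W_0
\left(1+23.3a_\tau+371a_\tau^2\right)=0.05\,,\nonumber\\
S_{22}^{\rm pert}&=&\frac{a_\tau^2m_\tau^6}{960\pi^2}
\left(1+21.8a_\tau+313a_\tau^2\right)=0.21\,.
\end{eqnarray}
The pseudoscalar corrections are of similar size~\cite{CKSB}. These
moments are small compared with $T_{11}$, but their series show no
convergence. We therefore allow about three times these values and
{\it assume}
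\begin{eqnarray}
0\leq T_{12}\leq0.15\,,\qquad T_{22}\leq0.6\,.
\label{eq:range}
\end{eqnarray}
Positivity of $B$ requires $T_{22}\geq p_{22}/2=0.19$. We take
$N_{11}\leq0.45$, which combines the upper value of $P_{11}$ with the
smaller lattice value of $p_{11}$. We then have
$B_{11}=S_{11}+N_{11}$, $0.24\leq B_{12}\leq0.54$ and $B_{22}\leq0.82$.
For the central values of $T_{11}$ and $S_{11}$,
Eqs.~(\ref{eq:total})--(\ref{eq:scalar}) give
$2.5\lesssim W_S+W_P\lesssim4.2$ and $0.65\lesssim W_S\lesssim2.6$. In the
decoupling limit these translate into
\begin{eqnarray}
11\lesssim R\lesssim18\,,\qquad
0.6\lesssim\frac{\Gamma_S}{\Gamma(\tau\to\ell\eta)}\lesssim2.2
\qquad(\kappa=1)\,,
\label{eq:Rb}
\end{eqnarray}
where the range of $R$ also carries the error of Eq.~(\ref{eq:main}).
Within the ranges~(\ref{eq:range}), the $b$ loop cannot cancel the
strange-quark contribution to either the total or the scalar rate. It does
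double the $\eta$ rate, and for $\kappa=1$ our bounds do not decide whether
$\Gamma_S$ or $\Gamma(\tau\to\ell\eta)$ is larger.

Finally, in the decoupling limit the total semileptonic rate is
$4.0\pm0.6$ times the $\eta$ rate for $\kappa=0$, and between 2.1 and 3.6
times that rate for $\kappa=1$. In both cases the Belle II limit on
$\tau\to\mu\eta$~\cite{BelleII} implies
\begin{eqnarray}
BR(\tau\to\mu+{\rm hadrons})\lesssim2\times10^{-7}\,.
\label{eq:BR}
\end{eqnarray}
This covers the sum of all channels, including $4\pi$, $\eta\eta$,
$\eta\pi\pi$ and $K\bar K\pi$. For $\kappa=0$, Eq.~(\ref{eq:ceiling}) gives
$4\times10^{-7}$ without duality. These limits follow from ratios of rates,
so they do not depend on the slepton spectrum or on the common heavy Higgs
mass.

In summary, we have calculated the Higgs-mediated semileptonic LFV decays
of the $\tau$ inclusively. For the strange-quark coupling, the relation of
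Ref.~\cite{CG} among $\tau\to\ell\mu^+\mu^-$, $\tau\to\ell\eta$ and
$\tau\to\ell f_0(980)$ is replaced by Eq.~(\ref{eq:main}), which contains
no meson parameters and includes the channels and masses that the
dispersive calculations leave out. In the decoupling limit it shows that
the scalar modes together are almost twice as large as $\tau\to\ell\eta$,
while $\tau\to\ell K^+K^-$ is smaller. The upper bound~(\ref{eq:Rmax}) rests
only on positivity and the Euclidean OPE, and Eq.~(\ref{eq:main}) uses in
addition duality for the moment $U$. The inequalities for the $b$-quark
loop follow from positivity, but their numerical evaluation depends on the
assumed ranges~(\ref{eq:range}). A lattice calculation of $U$, $T_{12}$
and $T_{22}$ would remove both assumptions.

\end{document}
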